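\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mn}{M$^\natural$}
\newcommand{\Cd}{\mathcal{C}}
\newcommand{\Cf}{\overline{\mathcal{C}}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Computing Stable and Fair Random Allocations\\ in a Two-Sided Discrete-Concave Market}
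\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imamura and Kawase proved that every two-sided market with ties and \Mn-concave valuations has a stable and fair fractional allocation, and asked whether one can be found in polynomial time.
We show that it can.
A deterministic algorithm computes the worker-optimal such allocation exactly, together with a utility-preserving lottery over stable deterministic allocations.
Its number of steps is polynomial in the number of pairs and the logarithm of the largest quantity, whatever the size of the values.
It is thus strongly polynomial when each pair can be matched at most once.
We also show that its cardinal queries cannot be replaced by ordinal ones.
Although ordinal preferences determine the allocation, even approximating it takes exponentially many ordinal queries in markets with two firms.

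\medskip
\noindent\textsc{Keywords:} Two-sided matching, ex ante stability, \Mn-concavity, strongly polynomial algorithm, preference elicitation.
\end{abstract}

\section{Introduction}

A market with tied applicants usually allocates by lottery, and the lottery can be unstable or unfair even when each of its outcomes is stable.
\emph{Doubly-strong ex ante stability} excludes both defects \citep{KU15,CS25}.
\citet{IK26} extend this notion to many-to-many markets with \Mn-concave valuations.
Their main theorem states that doubly-strong ex ante stable allocations exist and form a distributive lattice.
They also show that each one is the mean of a lottery over stable allocations that preserves every agent's utility.

Their existence proof uses the iteration of \citet{AG03}, which may run forever, and they leave polynomial-time computation open.
There are two obstacles.
First, ties spread a rejection over several partners, so rejections can circulate indefinitely in shrinking amounts.
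Second, an agent's fractional choice is itself an optimization over lotteries on exponentially many bundles.

We first answer the question for the whole \Mn-concave class (Theorem~\ref{thm:main}).
Suppose that there are $n$ worker--firm pairs, each of which can be assigned at most $q$ units.
We compute the worker-optimal doubly-strong ex ante stable allocation exactly, along with a utility-preserving lottery over at most $n+1$ stable allocations.
The number of value queries and other steps is polynomial in $n$ and $\log(q+1)$.
A dependence on $\log q$ is unavoidable (Example~\ref{ex:log}).

The proof represents the desired allocation by the least fixed point of a monotone map that is nonexpansive in the $\ell_1$ norm.
Approximate fixed points of such maps can be found in polynomial time by recent results of \citet{CD26} and \citet{FK26b}.
These results alone give neither an exact nor a worker-optimal allocation, and they require a way to evaluate the map.
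We show that the map is piecewise affine with coefficients bounded independently of the values, which lets us recover its least fixed point exactly.
We then evaluate it by tracking a supporting price vector while the availability vector is revealed one binary digit at a time.

We next ask whether the algorithm needs cardinal information.
\citet{IK26} prove that ordinal preferences over deterministic bundles determine the stable and fair allocations, so one might expect that it does not.
A small example shows the difficulty.
A school wants each of the applicants $a,a',b,b'$ who is available.
It adds a fifth applicant $c$ to any class with fewer than two students and to no class with more than two.
It adds $c$ to a class of two exactly when that class has one of $a,a'$ and one of $b,b'$.
If each of the first four is available with probability $1/2$, the school does best by randomizing between $\{a,b\}$ and $\{a',b'\}$ and always admitting $c$.
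With many such pairs, hidden from the designer, the classes that reveal this opportunity are exponentially rare.

We turn this example into an exponential lower bound on the number of comparison and choice queries (Theorem~\ref{thm:ordinal}).
It holds for randomized algorithms, with two firms, and for any additive error below $1/2$.
Cardinal queries therefore give an exponential saving, although the answer depends only on ordinal preferences.
In contrast, polynomially many comparisons suffice to find a stable deterministic allocation, even when $q$ is given in binary (Corollary~\ref{cor:integral}).

\subsection{Related Work}

The closest algorithmic results concern additive valuations with quotas.
\citet{CS25} treat one-to-one markets with ties on both sides.
\citet{Kar24} treats capacitated many-to-many markets in strongly polynomial time and also optimizes over the stable set.
\citet{IY20} give a polynomial-time algorithm for polymatroid constraints with strict rankings.
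Theorem~\ref{thm:main} allows ties, such constraints, and nonadditive values at once.

For deterministic allocations with \Mn-concave valuations, the algorithm of \citet{EFT03} is pseudo-polynomial.
For integer Alkan--Gale choice functions, \citet{Kar25} gives pseudo-polynomial algorithms, and polynomial ones under an additional \emph{gapless} condition.
Proposition~\ref{prop:integer} finds the worker-optimal allocation without that condition.

The fixed-point description of stability goes back to \citet{Ada00}, \citet{Fle03}, and \citet{HM05}.
Monotonicity alone does not permit a polynomial number of queries \citep{CGLRY26}.
The link between monotonicity, conservation of mass, and $\ell_1$-nonexpansiveness is due to \citet{CT80}.
\citet{Has25} used a discounted monotone $\ell_1$-contraction for the ARRIVAL problem, which \citet{FK26a} later solved in polynomial time.
We use the same discounting device.
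We claim no novelty for the approximate fixed-point theorem itself, but Appendix~\ref{app:proof} proves the monotone case so that our results can be checked without the recent preprints.
\citet{Shi09} evaluates concave closures of \Mn-concave functions by the ellipsoid method; our procedure avoids any dependence on the size of the values.
Our lower bound follows the hidden-structure method for matroid oracles \citep{JK82}.

\section{Model}

We use the model of \citet{IK26} and recall the results of theirs that we need.

\subsection{Discrete-Concave Market}

Let $I$ be the set of workers, $J$ the set of firms, $A=I\times J$, and $n=|A|$.
The pairs involving agent $k$ form the set $A_k$, and $x_k$ is the restriction of $x\in\RR^A$ to $A_k$.
We identify a pair in $A_k$ with $k$'s partner in it.
We write $\chi_a$ for a unit vector, $\chi_\varnothing=\bm0$, and $y(U)=\sum_{a\in U}y_a$.
The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum.

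Agent $k$ has a valuation $v_k\colon\ZZ^{A_k}\to\RR\cup\{-\infty\}$ with $v_k(\bm0)=0$.
Its set $\dom v_k$ of finite-valued bundles lies in $\{0,\dots,q\}^{A_k}$.
Every $v_k$ is \emph{\Mn-concave}: whenever $x,y\in\dom v_k$ and $x_a>y_a$, there is $b$, with $b=\varnothing$ or $x_b<y_b$, such that
\[
v_k(x)+v_k(y)\le v_k(x-\chi_a+\chi_b)+v_k(y+\chi_a-\chi_b).
\]
The \emph{concave closure} $\overline v_k(z)$ is the largest expected value of a lottery on $\dom v_k$ with mean $z$, or $-\infty$ if there is none.
A lottery attaining it is \emph{optimal} for $z$.
Let $\Cd_k(z)$ be the set of maximizers of $v_k$ among integer vectors $y\le z$, and $\Cf_k(z)$ the set of maximizers of $\overline v_k$ among real vectors $y\le z$.

\subsection{Ex Ante Stability and Fairness}

\begin{definition}
An allocation $x\in\ZZ_+^A$ is \emph{stable} if $x_k\in\Cd_k(x_k)$ for all $k$ and every pair $(i,j)$ satisfies $x_i\in\Cd_i(x_i\vee q\chi_j)$ or $x_j\in\Cd_j(x_j\vee q\chi_i)$.
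An allocation $\pi\in\RR_+^A$ is \emph{ex ante stable} if it satisfies the same conditions with $\Cf$ in place of $\Cd$.
\end{definition}

Fix $\pi$, a pair $(i,j)$, and $\varepsilon>0$.
Worker $i$ has a \emph{strict claim} if
$\overline v_i(\pi_i+\varepsilon(\chi_j-\chi_{j'}))>\overline v_i(\pi_i)$ for some $j'\in J\cup\{\varnothing\}$.
She has an \emph{equalizing claim} if the two values are equal for some $j'$ with $j'=\varnothing$ or $\pi_{ij}<\pi_{ij'}$.
Claims of firm $j$ are defined symmetrically.
The three fairness conditions of \citet{IK26} can then be stated together.

\begin{definition}
An ex ante stable allocation is \emph{doubly-strong ex ante stable} if there is no pair and no $\varepsilon>0$ for which one member has an equalizing claim and the other has a claim of either kind.
\end{definition}

A lottery over integral allocations with mean $\pi$ is \emph{utility-preserving} if it gives each agent $k$ expected value $\overline v_k(\pi_k)$.

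\subsection{Induced Choice Functions}

A \emph{choice function} maps a box $[0,q]^E$ or $\{0,\dots,q\}^E$ to itself and satisfies $C(x)\le x$.
We call it \emph{regular} if, whenever $y\le x$,
\begin{align*}
&C(x)\le y\ \Longrightarrow\ C(y)=C(x), &&\text{(consistency)}\\
&C(y)\ge C(x)\wedge y, &&\text{(persistence)}\\
&\|C(y)\|_1\le\|C(x)\|_1. &&\text{(size monotonicity)}
\end{align*}
Given choice functions $(C_k)$, agent $k$ is \emph{satiated} at $a\in A_k$ under $\pi$ if $C_k(z)_a\le\pi_a$ for every $z\ge\pi_k$ in the box.
An allocation $\pi$ is \emph{AG-stable} if $C_k(\pi_k)=\pi_k$ for all $k$ and every pair has a member who is satiated at it.
An AG-stable $\pi^*$ is \emph{worker-optimal} if $C_i(\pi_i^*\vee\pi_i)=\pi_i^*$ for all $i\in I$ and all AG-stable $\pi$.

The \emph{induced choice} $\Ct_k(x)$ is the unique minimizer of $\sum_a(q-y_a)^2$ over $y\in\Cf_k(x)$.

\begin{theorem}[{\citealp[Proposition~3.5 and its proof, Lemma~3.6, Theorems~3.8 and~3.13]{IK26}}]\label{thm:IK}
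\leavevmode
\begin{enumerate}[(i)]
\item The points of $\Cf_k(x)$ with the largest coordinate sum form a base polyhedron, and $\Ct_k(x)$ is its point of minimum Euclidean norm. The function $\Ct_k$ is regular.
\item An allocation is doubly-strong ex ante stable if and only if it is AG-stable for $(\Ct_k)$.
\item A utility-preserving lottery whose mean is ex ante stable is supported on stable allocations.
\end{enumerate}
\end{theorem}

\subsection{Queries and Running Time}

A \emph{value query} returns $v_k(t)$ for a given agent and integral bundle.
An \emph{ordinal query} is of one of two types.
A \emph{comparison} reports which of two integral bundles are feasible and how the agent ranks them.
A \emph{choice query} returns the set $\Cd_k(z)$ for a given integer vector $z$.

A query counts as one step.
So does adding, subtracting, or comparing numbers derived from values, or multiplying one by an integer of polynomial length.
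All other work is counted in bit operations.
\emph{Polynomial time} means polynomial in $n$, $\log(q+1)$, and the length of any rational argument.
Every number that we derive from values is an integer combination of polynomially many of them, with coefficients of polynomial length.
For rational values, our algorithms are therefore also polynomial in the usual bit model.

\section{Polynomial-Time Computation and Lottery Implementation}

This section proves the main theorem.
We first reduce the problem to finding a least fixed point and show how to find that point exactly.
We then verify the hypotheses for the induced choice functions and construct the lottery.
Facts (F1)--(F6) are standard and are stated in Appendix~\ref{app:tools}.

\subsection{Stable Allocations as Fixed Points}

Let the agents have regular choice functions, either all on real boxes or all on integer boxes.
Let $C_I$ apply the workers' choice functions to the blocks $A_i$ of a vector indexed by $A$, and define $C_J$ likewise.
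Both are regular.
Put $R_I(x)=x-C_I(x)$, $R_J(y)=y-C_J(y)$, and
\begin{equation}\label{eq:F}
F(y)=q\bm1-R_I\bigl(q\bm1-R_J(y)\bigr).
\end{equation}
A map is \emph{monotone} if it preserves $\le$, and \emph{nonexpansive} if it does not increase $\ell_1$ distances.

\begin{lemma}\label{lem:fixed}
The map $F$ is a monotone nonexpansive self-map of the box.
If $y^*$ is its least fixed point, then $C_J(y^*)$ is the worker-optimal AG-stable allocation.
\end{lemma}
\begin{proof}
Let $C$ be regular and $R(x)=x-C(x)$, so that $\bm0\le R(x)\le x$.
For $y\le x$, persistence gives $R(y)\le(y-C(x))\vee\bm0\le R(x)$.
Size monotonicity then gives
\[
\|R(x)-R(y)\|_1=\|x-y\|_1-\bigl(\|C(x)\|_1-\|C(y)\|_1\bigr)\le\|x-y\|_1 .
\]
For arbitrary $x,y$, the same bound follows by passing through $x\wedge y$.
This proves the first claim, and $y^*$ exists by Tarski's theorem.

A point $y$ is fixed exactly when there are $x$ in the box and $\pi$ with
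\begin{equation}\label{eq:pair}
C_I(x)=C_J(y)=x+y-q\bm1=\pi .
\end{equation}
In that case $x=q\bm1-R_J(y)$.
We show that the vectors $\pi$ arising in this way are the AG-stable allocations.

Suppose that \eqref{eq:pair} holds.
Consistency gives $C_I(\pi)=C_J(\pi)=\pi$.
If $\pi_a=q$, both members of $a$ are satiated.
Otherwise $x_a>\pi_a$ or $y_a>\pi_a$; by symmetry, assume the former.
For $z\ge\pi$, consistency gives $C_I(x\wedge z)=\pi$, so persistence gives $\pi_a\ge\min\{C_I(z)_a,x_a\}$.
Hence $C_I(z)_a\le\pi_a$, and the worker is satiated at $a$.

Conversely, let $\pi$ be AG-stable.
Set $(x_a,y_a)=(q,\pi_a)$ if the worker is satiated at $a$, and $(x_a,y_a)=(\pi_a,q)$ otherwise.
Satiation gives $C_I(x)\le\pi\le x$ and $C_J(y)\le\pi\le y$, and consistency yields \eqref{eq:pair}.

Finally, let $(x^*,y^*,\pi^*)$ and $(x,y,\pi)$ satisfy \eqref{eq:pair}.
Since $y^*\le y$, we have $x^*\ge x\ge\pi$.
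Thus $\pi^*\le\pi^*\vee\pi\le x^*$, and consistency gives $C_I(\pi^*\vee\pi)=\pi^*$.
\end{proof}

\subsection{From Approximate to Exact Fixed Points}

The following theorem is a special case of the results of \citet{CD26} and \citet{FK26b}.
A proof is given in Appendix~\ref{app:proof}.

\begin{theorem}\label{thm:approx}
Let $F\colon[0,1]^n\to[0,1]^n$ be monotone and nonexpansive, with rational values at rational points that can be computed in polynomial time.
Let $\gamma=2^{-s}$ for a positive integer $s$, and let $y^\gamma$ be the unique fixed point of $(1-\gamma)F$.
A point $y$ with $\|y-y^\gamma\|_1\le\gamma$ can be found deterministically in time polynomial in $n$ and $s$.
\end{theorem}

An approximate fixed point of $F$ need not be near the least one, so we need an error bound.
Call a map \emph{$b$-polyhedral} if its graph is a finite union of coordinate projections of polytopes with the following description.
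Each has at most $b$ variables and is defined by linear inequalities whose coefficients and constants are integers of absolute value at most $2^b$.
The number of polytopes and inequalities is unrestricted, and the algorithm is told only $b$.

\begin{proposition}\label{prop:exact}
Let $F\colon[0,q]^n\to[0,q]^n$ be monotone, nonexpansive, $b$-polyhedral, and computable in polynomial time at rational points.
Then its least fixed point $y^*$ is rational and can be computed in time polynomial in $n$, $b$, and $\log(q+1)$.
\end{proposition}
\begin{proof}
Write points of the graph as $(u,w)$, and add the inequalities $w\ge u$ to each polytope.
By Cramer's rule, the coordinates of any vertex of a resulting polytope have a common denominator of at most $N=b!\,2^{b^2}$.
Such a vertex projects to a point $(u,F(u))$ with $F(u)\ge u$.
Either $u$ is fixed, so that $u\ge y^*$, or $\|F(u)-u\|_1\ge1/N$.

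Suppose that $F(z)\ge z$.
Then $(z,F(z))$ is a convex combination of projected vertices.
Let $\theta$ be the total weight of those that are not fixed.
All the differences $F(u)-u$ are nonnegative, so
\begin{equation}\label{eq:error}
\theta\le N\|F(z)-z\|_1
\qquad\text{and}\qquad
z\ge(1-\theta)y^* .
\end{equation}
For $z=y^*$ we get $\theta=0$.
Then $y^*$ is an average of projected vertices $u\ge y^*$, so it is one of them and has denominator at most $N$.

Now let $y^\gamma$ be the fixed point of $(1-\gamma)F$.
This contraction maps $[\bm0,y^*]$ into itself, so $y^\gamma\le y^*$.
Also $\bm0\le F(y^\gamma)-y^\gamma\le\gamma q\bm1$.
Applying \eqref{eq:error} to $z=y^\gamma$ gives $\|y^*-y^\gamma\|_\infty\le\gamma nq^2N$.

Choose $\gamma=2^{-s}<1/(4nq^2N^3)$ with $s$ minimal.
After rescaling the box, Theorem~\ref{thm:approx} gives a point within $q\gamma$ of $y^\gamma$.
Each of its coordinates is within $2\gamma nq^2N<1/(2N^2)$ of the corresponding coordinate of $y^*$.
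Only one fraction with denominator at most $N$ is that close, and continued fractions find it in polynomial time.
\end{proof}

\subsection{Evaluating the Induced Choice Functions}

Fix an agent, and write $g=v_k$, $E=A_k$, $\Cf=\Cf_k$, and $\Ct=\Ct_k$.
For a function $f$ with finite domain and $p\in\RR^E$, let $D_f(p)=\argmax_t\{f(t)-p\cdot t\}$.
Let $\partial\overline f(y)$ be the set of supergradients of $\overline f$ at a point $y$ of its domain; this set is nonempty.
If $\lambda$ is an optimal lottery for $y$, linear-programming duality gives
\begin{equation}\label{eq:dual}
p\in\partial\overline f(y)
\iff y\in\conv D_f(p)
\iff \lambda\text{ is supported on }D_f(p).
\end{equation}
Moreover, every lottery on $D_f(p)$ is optimal for its mean.

We use the monotone closure of $g$ on a slightly larger box:
\[
h(s)=\max\{g(t):t\le s\}\qquad(s\in\{0,\dots,q+1\}^E).
\]
It is \Mn-concave by (F1) and can be evaluated in polynomial time by (F4).
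Every $p\in\partial\overline h(x)$ with $x\in[0,q]^E$ is nonnegative.
Indeed, for each $a$, some $s\in D_h(p)$ has $s_a\le q$, and then $p_a\ge h(s+\chi_a)-h(s)\ge0$.
For $p\ge\bm0$, define
\[
P(x,p)=\{y\in\conv D_g(p): y\le x,\ \ y_a=x_a\text{ whenever }p_a>0\}.
\]

\begin{lemma}\label{lem:price}
Let $x\in[0,q]^E$ and $p\ge\bm0$.
If $P(x,p)$ is nonempty, it equals $\Cf(x)$.
It is nonempty whenever $p\in\partial\overline h(x)$.
\end{lemma}
\begin{proof}
Let $V=\max_t\{g(t)-p\cdot t\}$.
For $y\le x$ we have $\overline g(y)\le V+p\cdot y\le V+p\cdot x$, with equality throughout exactly when $y\in P(x,p)$.
This proves the first claim.

For the second, take a lottery on $D_h(p)$ with mean $x$.
Since $h\ge g$, its expected $h$-value is at least $V+p\cdot x$.
Replace each outcome $s$ by a bundle $t\le s$ with $g(t)=h(s)$.
The new mean $y$ satisfies $y\le x$ and $\overline g(y)\ge V+p\cdot x$, so $y\in P(x,p)$.
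\end{proof}

The set $P(x,p)$ depends on the values only through the integer set $D_g(p)$ and the support of $p$.
This gives the bound that Proposition~\ref{prop:exact} requires.

\begin{lemma}\label{lem:poly}
For the induced choice functions, the map $F$ in \eqref{eq:F} is $b$-polyhedral with $b=7n+\lceil\log_2(nq)\rceil$.
\end{lemma}
\begin{proof}
As $p\ge\bm0$ varies, there are finitely many possibilities for $D_g(p)$ and the support of $p$.
Fix one.
By (F3), $P(x,p)$ is defined by inequalities $c\cdot y\le\beta$, where $c\in\{0,\pm1\}^E$ and $\beta$ is either $\pm x_a$ or an integer of absolute value at most $nq$.
A point $y\in P(x,p)$ minimizes $\|q\bm1-y\|_2^2$ over this set exactly when
\[
q\bm1-y=\lambda_1c_1+\dots+\lambda_rc_r,\qquad \lambda\ge\bm0,
\]
for some linearly independent normals $c_1,\dots,c_r$ of inequalities that are tight at $y$.
This is the Karush--Kuhn--Tucker condition combined with Carath\'eodory's theorem.

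For each selection of tight inequalities, these conditions and $x\in[0,q]^E$ define a polyhedron in the variables $(x,y,\lambda)$.
It is bounded because the normals are independent.
By Lemma~\ref{lem:price}, the projections of all these polytopes to $(x,y)$ have the graph of $\Ct$ as their union.
Taking one polytope for each agent uses at most $3n$ variables on each side of the market.
Linking the sides by \eqref{eq:F} uses $n$ more.
\end{proof}

It remains to find a suitable price.
A direct use of the ellipsoid method would take time that depends on the size of the values.
Instead, we use the fact that the sets $\conv D_h(p)$ are bounded by integer constraints.

\begin{proposition}\label{prop:evaluate}
Given a rational $x\in[0,q]^E$, one can compute in polynomial time a vector $p\in\partial\overline h(x)$ and the rational vector $\Ct(x)$.
\end{proposition}
\begin{proof}
For $f\in\{g,h\}$ and a given $p$, we can maximize a linear function $c\cdot t$ over $D_f(p)$.
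To do so, apply (F4) to $f(t)-p\cdot t+\varepsilon c\cdot t$.
For sufficiently small $\varepsilon>0$, comparing values of this function amounts to comparing the pairs $(f(t)-p\cdot t,\ c\cdot t)$ lexicographically.
The vertices of $\conv D_f(p)$ are integer vectors in $[0,q+1]^E$.
By (F5), we can therefore separate over this polytope and write any of its rational points as a lottery on $D_f(p)$ with at most $|E|+1$ outcomes.

Suppose that we have such an optimal lottery $\lambda$ for $\overline h$ at a point $y\in[0,q]^E$.
Put $p_\varnothing=0$.
By \eqref{eq:dual} and (F2), $\partial\overline h(y)$ is the solution set of
\[
p_a-p_b\ge h(s+\chi_a-\chi_b)-h(s)
\qquad(\lambda_s>0,\ \ a,b\in E\cup\{\varnothing\}).
\]
This system of difference constraints is feasible and bounded below by $\bm0$.
It therefore has a least solution $p(y)$, which the Bellman--Ford algorithm finds.
Each coordinate of $p(y)$ is a sum of at most $|E|$ differences of values of $g$.

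We claim that, if $1/\delta$ is a positive integer and $y\in\delta\ZZ^E$, then
\begin{equation}\label{eq:step}
y+\delta\chi_a\in\conv D_h(p(y))\qquad(a\in E).
\end{equation}
The derivative of the polyhedral function $\overline h$ at $y$ in direction $\chi_a$ is the minimum of $p_a$ over $\partial\overline h(y)$, which is $p(y)_a$.
Hence $y+\varepsilon\chi_a\in\conv D_h(p(y))$ for small $\varepsilon>0$.
In the description (F3) of this polytope, every upper bound $y(U)\le\rho(U)$ with $a\in U$ is thus slack at $y$.
Its slack is a multiple of $\delta$, because $\rho(U)$ is an integer.
The lower bounds are preserved by an increase, and \eqref{eq:step} follows.

Let $M$ be a common denominator of the coordinates of $x$, and let $L$ be minimal with $2^L>M|E|$.
Start at $y=\lfloor x\rfloor$, where the degenerate lottery is optimal by (F1).
For $r=1,\dots,L$, and for each $a$ such that the $r$th fractional binary digit of $x_a$ is $1$, move from $y$ to $y+2^{-r}\chi_a$.
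By \eqref{eq:step}, the new point can be written as a lottery on $D_h(p(y))$, and this lottery is optimal.
After at most $L|E|$ moves we reach $y=2^{-L}\lfloor2^Lx\rfloor$.

Let $p=p(y)$ for this final point.
If $x$ violated an inequality in the description (F3) of $\conv D_h(p)$, it would do so by at least $1/M$.
Since $\|x-y\|_1<1/M$, the point $y$ would violate it too.
Hence $x\in\conv D_h(p)$, that is, $p\in\partial\overline h(x)$.

By Lemma~\ref{lem:price}, $\Cf(x)=P(x,p)$.
We can separate over this polytope, and its defining inequalities have polynomial length.
By (F5), we can optimize over it and over its face $B$ of largest coordinate sum.
We can thus evaluate the submodular function $U\mapsto\max_{y\in B}y(U)$ of the base polyhedron $B$.
Theorem~\ref{thm:IK}(i) and (F6) now give $\Ct(x)$.
\end{proof}

\subsection{The Allocation and Its Lottery}

\begin{theorem}\label{thm:main}
Suppose that the valuations are \Mn-concave and are accessed by value queries.
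A deterministic algorithm computes
\begin{enumerate}[(i)]
\item the worker-optimal doubly-strong ex ante stable allocation $\pi^*$, exactly, and
\item a utility-preserving lottery with mean $\pi^*$, supported on at most $n+1$ stable allocations,
\end{enumerate}
in a number of steps polynomial in $n$ and $\log(q+1)$.
For $q=1$, the algorithm is strongly polynomial.
\end{theorem}
\begin{proof}
Form $F$ from the induced choice functions.
It is monotone and nonexpansive by Theorem~\ref{thm:IK}(i) and Lemma~\ref{lem:fixed}.
Lemma~\ref{lem:poly} and Proposition~\ref{prop:evaluate} supply the other hypotheses of Proposition~\ref{prop:exact}.
We can therefore compute its least fixed point $y^*$ and then $\pi^*=C_J(y^*)$.
Lemma~\ref{lem:fixed} and Theorem~\ref{thm:IK}(ii) prove (i).

For (ii), we make the construction of \citet[Proposition~3.10]{IK26} algorithmic.
Apply Proposition~\ref{prop:evaluate} to agent $k$ at $x=\pi_k^*$, obtaining a price $p^k$, and put $D_k=D_{v_k}(p^k)$.
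Since $\pi_k^*\in\Cf_k(\pi_k^*)$, Lemma~\ref{lem:price} gives $\pi_k^*\in\conv D_k$.
Let $Q_I=\prod_{i\in I}D_i$ and $Q_J=\prod_{j\in J}D_j$, both viewed as subsets of $\ZZ^A$.
By (F3),
\[
\pi^*\in\conv Q_I\cap\conv Q_J=\conv(Q_I\cap Q_J).
\]
We can separate over this polytope by separating over each $\conv D_k$.
By (F5), we can write $\pi^*$ as a lottery on at most $n+1$ points of $Q_I\cap Q_J$.
Agent $k$'s bundle always lies in $D_k$, so her lottery is optimal for its mean $\pi_k^*$.
The lottery is thus utility-preserving, and Theorem~\ref{thm:IK}(iii) shows that its outcomes are stable.
\end{proof}

Exchanging the two sides gives the firm-optimal allocation.
The next example shows that the bound must depend on $q$.

\begin{example}\label{ex:log}
There is one worker and one firm, and each values $t$ units at $t$.
The firm can take up to $q$ units and the worker up to an unknown $\tau\in\{0,\dots,q\}$.
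The only ex ante stable allocation is $\tau$.
A value query has at most two possible answers, so a deterministic algorithm needs at least $\log_2(q+1)$ queries.
\end{example}

\section{Ordinal Queries}

By \citet[Corollary~4.2]{IK26}, the allocation $\pi^*$ depends only on the agents' weak orders over integral bundles.
We first show that it nevertheless cannot be found with few ordinal queries.
We then show that a stable deterministic allocation can.

\subsection{Limits of Ordinal Elicitation}

\begin{theorem}\label{thm:ordinal}
For every $m\ge1$, there is a family of \Mn-concave markets with $q=1$, two firms, and $2m+1$ workers with the following properties.
The markets differ only in one firm's valuation, and each has a unique doubly-strong ex ante stable allocation.
Suppose that a randomized algorithm using only ordinal queries finds this allocation in every market of the family, with error less than $1/2$ in each coordinate and with probability at least $2/3$.
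Then it makes at least $2^m/(6m+3)$ queries in the worst case.
\end{theorem}
\begin{proof}
\emph{The markets.}
Let $S=\{1,\dots,2m\}$, $I=S\cup\{0\}$, and $J=\{j_1,j_2\}$, and identify bundles with sets.
Each worker in $S$ has unit demand and values either firm at $1$.
Worker $0$ values $j_1$ at $1$ and cannot work for $j_2$.
Firm $j_2$ values $X\subseteq I$ at $|X|$.

To define the valuation of $j_1$, let $\phi(0)=0$ and
\[
\phi(t+1)-\phi(t)=
\begin{cases}
1&\text{if }t<m,\\
-1&\text{if }t=m,\\
-3&\text{if }t>m,
\end{cases}
\qquad\qquad
\omega(X)=10m\sum_{a\in X\cap S}2^a .
\]
Let $\cP$ be a partition of $S$ into $m$ couples.
A \emph{transversal} of $\cP$ is a subset of $S$ with exactly one member of each couple.
Let $r_\cP(X)$ be the number of couples that meet $X$, plus one if $X$ contains worker $0$ or a whole couple.
This is the largest number of members of $X$ that can be seated when each couple has one reserved seat and one further seat is open to all.
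It is therefore the rank function of a transversal matroid.
The valuation of $j_1$ is one of
\[
u(X)=\omega(X)+\phi(|X|),\qquad u_\cP(X)=u(X)+2r_\cP(X).
\]
All of these are \Mn-concave by (F1).

\smallskip
\emph{The ordinal information.}
The terms other than $\omega$ take values in $[-2m-1,3m+2]$, while distinct values of $\omega$ differ by at least $20m$.
Hence $u$ and $u_\cP$ both rank bundles with different intersections with $S$ according to $\omega$.
In particular, adding a worker from $S$ always strictly raises the value.

It remains to compare $T$ with $T\cup\{0\}$ for $T\subseteq S$.
Under $u$, the marginal value of worker $0$ is $\phi(|T|+1)-\phi(|T|)$.
Under $u_\cP$, it is larger by $2$ if $T$ contains no couple, and is the same otherwise.
The signs differ only when $T$ is a transversal of $\cP$.
A choice query at $X$ is decided by this comparison for $T=X\cap S$.
Thus every ordinal query determines a set $T\subseteq S$ such that its answers under $u$ and $u_\cP$ agree unless $T$ is a transversal of $\cP$.

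\smallskip
\emph{The allocations.}
Let $\pi$ be doubly-strong ex ante stable, and let $a\in S$.
Both firms' concave closures are strictly increasing in coordinate $a$.
Ex ante stability therefore forces $\pi_{aj_1}+\pi_{aj_2}=1$.
If $\pi_{aj}<\pi_{aj'}$, then $a$ has an equalizing claim toward $j$, and $j$ has a strict claim toward $a$.
Hence $\pi_{aj_1}=\pi_{aj_2}=1/2$.
Since $\pi_{0j_2}=0$, only $\pi_{0j_1}$ remains to be determined.

Let $z^\theta$ be the bundle with coordinates $1/2$ on $S$ and $\theta\in[0,1]$ at worker $0$.
A random set $X$ with mean $z^\theta$ has $\EE|X|=m+\theta$ and $\EE\,\omega(X)=\omega(S)/2$.
Since $\phi(t)\le2m-t$ and $r_\cP(X)\le|X|$,
\[
\EE\,\phi(|X|)\le m-\theta,\qquad \EE\,r_\cP(X)\le m+\theta .
\]
Both bounds are attained by drawing a fixed transversal or its complement in $S$, each with probability $1/2$, and adding worker $0$ with probability $\theta$.
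Consequently,
\[
\overline u(z^\theta)=\tfrac12\omega(S)+m-\theta,
\qquad
\overline{u_\cP}(z^\theta)=\tfrac12\omega(S)+3m+\theta .
\]
Under $u$, the condition $\pi_{j_1}\in\Cf_{j_1}(\pi_{j_1})$ forces $\pi_{0j_1}=0$.
Under $u_\cP$, the pair $(0,j_1)$ blocks unless $\pi_{0j_1}=1$.
An allocation exists by Theorem~\ref{thm:main}, so in each market it is unique.

\smallskip
\emph{The number of queries.}
Suppose that the algorithm makes at most $K$ queries, and draw $\cP$ uniformly at random.
By symmetry, a fixed set is a transversal with probability at most
\[
2^m\Big/\binom{2m}{m}\le(2m+1)2^{-m}.
\]
Fix the algorithm's random bits and consider its run under $u$.
Its run under $u_\cP$ is identical except with probability at most $K(2m+1)2^{-m}$.
However, its estimate of $\pi_{0j_1}$ is below $1/2$ with probability at least $2/3$ under $u$ and at most $1/3$ under each $u_\cP$.
Hence $K(2m+1)2^{-m}\ge1/3$.
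\end{proof}

The values in this construction are integers with $O(m)$ bits.
The lower bound thus comes from the form of the queries and not from the precision of the valuations.

\subsection{Deterministic Allocations}

The method of the previous section also applies to integer choice functions, whether or not they come from valuations.

\begin{proposition}\label{prop:integer}
Suppose that each agent has a regular choice function on $\{0,\dots,q\}^{A_k}$, given by an oracle.
The worker-optimal AG-stable allocation can be computed in time polynomial in $n$ and $\log(q+1)$.
\end{proposition}
\begin{proof}
Extend the integer map $F$ in \eqref{eq:F} to $[0,q]^A$ by
\[
\widehat F(y)=\int_0^1F(\lfloor y+\tau\bm1\rfloor)\,d\tau .
\]
One evaluation of $\widehat F$ takes at most $n+1$ evaluations of $F$.
The extension is monotone.
It is nonexpansive because $\int_0^1|\lfloor\alpha+\tau\rfloor-\lfloor\beta+\tau\rfloor|\,d\tau=|\alpha-\beta|$.
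It is affine on each simplex of the Freudenthal triangulation, so its graph is a union of simplices with vertices in $\{0,\dots,q\}^{2n}$.
Using barycentric coordinates as extra variables shows that it is $(3n+1+\lceil\log_2q\rceil)$-polyhedral.

The iterates $F^t(\bm0)$ increase to the least fixed point of $F$.
By induction, they stay below every fixed point of $\widehat F$.
The two maps therefore have the same least fixed point.
Apply Proposition~\ref{prop:exact} and Lemma~\ref{lem:fixed}.
\end{proof}

\begin{corollary}\label{cor:integral}
For \Mn-concave valuations, a stable integral allocation can be computed in time polynomial in $n$ and $\log(q+1)$ using only comparisons.
\end{corollary}
\begin{proof}
Break each agent's ties lexicographically.
This amounts to adding a small linear function to $v_k$, which preserves \Mn-concavity and makes every maximizer under an upper bound unique.
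The resulting integer choice function $C_k$ is regular \citep{MY15}, satisfies $C_k(z)\in\Cd_k(z)$, and can be evaluated with comparisons by (F4).
Proposition~\ref{prop:integer} gives an AG-stable allocation $x$, so $x_k\in\Cd_k(x_k)$ for all $k$.
If $k$ is satiated at $a$, then $C_k(x_k\vee q\chi_a)\le x_k$, and consistency gives $x_k=C_k(x_k\vee q\chi_a)\in\Cd_k(x_k\vee q\chi_a)$.
Hence $x$ is stable.
\end{proof}

\section{Conclusion}

Under \Mn-concavity, the worker-optimal stable and fair allocation and a utility-preserving stable lottery can be computed exactly in polynomial time.
No assumption beyond those of the existence theorem is needed.
The algorithm uses value queries, and no algorithm restricted to comparisons and choice queries can be polynomial.

Two questions remain.
First, our polynomial has high degree and the algorithm uses the ellipsoid method, so a practical combinatorial algorithm would be valuable.
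Second, we compute only the two extreme elements of the lattice.
We do not determine for which valuations a linear objective can be optimized over the whole lattice, as \citet{Kar24} does for additive valuations with quotas.

\appendix

\section{Discrete-Convex Tools}\label{app:tools}

Let $f$ be an \Mn-concave function on $\ZZ^E$ with finite nonempty domain.
For (F1)--(F3), see \citet[Chapters~4 and~6]{Mur03} and \citet{Mur16}.

\begin{enumerate}[(F1)]
\item Matroid rank functions and linear functions on integer boxes are \Mn-concave.
The class is closed under positive scaling, adding a linear function, restricting to an integer box, and supremal convolution.
It is also closed under adding a concave function of $t(E)$, since this is a separable concave term in the M-concave lift with extra coordinate $-t(E)$.
Moreover, $\overline f=f$ on $\ZZ^E$.

\item A point $t\in\dom f$ maximizes $f$ if and only if $f(t)\ge f(t+\chi_a-\chi_b)$ for all $a,b\in E\cup\{\varnothing\}$.

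\item Each set $Q=D_f(p)$ is \Mn-convex, meaning that the function equal to $0$ on $Q$ and $-\infty$ elsewhere is \Mn-concave.
For a finite \Mn-convex set $Q$,
\[
\conv Q=\{y:\mu(U)\le y(U)\le\rho(U)\ \text{ for all }U\subseteq E\},
\]
where the integers $\mu(U)$ and $\rho(U)$ are the minimum and maximum of $t(U)$ over $Q$.
Products of \Mn-convex sets are \Mn-convex.
Two such sets satisfy $\conv Q_1\cap\conv Q_2=\conv(Q_1\cap Q_2)$.

\item If $\bm0\in\dom f\subseteq\{0,\dots,N\}^E$, the domain reduction algorithm finds a maximizer of $f$ in time polynomial in $|E|$ and $\log(N+1)$.
It accesses $f$ only by testing membership in $\dom f$ and comparing values (\citealp{Shi98}; \citealp[Section~10.1]{Mur03}).

\item Consider a nonempty polytope in $\RR^E$ with a known bound on the encoding length of its vertices or of each defining inequality.
Exact separation and exact linear optimization over it are polynomial-time equivalent.
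Given either, any rational point of the polytope can be written in polynomial time as a convex combination of at most $|E|+1$ vertices \citep[Theorems~6.4.9 and~6.5.11]{GLS88}.

\item The minimum-norm point of a base polyhedron in $\RR_+^E$ is its lexicographically optimal base.
Given an oracle for its rational submodular function, this point can be found with polynomially many submodular minimizations \citep{Fuj80}, and hence in polynomial time \citep[Chapter~10]{GLS88}.
\end{enumerate}

\section{Omitted Proofs}\label{app:proof}

We prove Theorem~\ref{thm:approx}.
The algorithm keeps a grid in each coordinate.
It repeatedly finds a concentrated lottery that is a fixed point in expectation, and refines the grids where that lottery lies.
Set
\[
L=3s+\lceil\log_2(8n)\rceil,\quad \eta=2^{-L},\quad K=27n^2L(L+7),\quad w=K(L+7).
\]

\begin{lemma}\label{lem:walk}
Let $\psi\colon\ZZ_+^n\to\mathbb Q^n$ be computable in polynomial time.
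Suppose that $\psi(\bm0)\ge\bm0$ and $\psi_a(z+\chi_b)\ge\psi_a(z)$ whenever $a\ne b$.
In time polynomial in $n$ and $s$, one can list the distribution of a random vector $Z\in\ZZ_+^n$ such that
\begin{enumerate}[(a)]
\item either $\EE\psi(Z)=\bm0$, or $\EE\psi(Z)\ge\bm0$ and $\|Z\|_1=K^2$ always; and
\item $\Pr(Z_a\le r)\Pr(Z_a\ge r+w)\le\eta/4$ for every coordinate $a$ and integer $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\beta=1+1/K$, $\kappa=1+1/K^2$, and $\Phi_a(Z)=\EE\beta^{Z_a}\cdot\EE\beta^{-Z_a}$.
Starting from $Z^0=\bm0$, we construct random vectors $Z^t$, each taking at most $3n+1$ values, with
\[
\|Z^t\|_1=t,\qquad \EE\psi(Z^t)\ge\bm0,\qquad \Phi_a(Z^t)\le\kappa^{3t}\quad\text{for all }a.
\]
If we reach $t=K^2$, we return $Z^t$.

Let $t<K^2$.
For $\theta\ge\bm0$ with $\|\theta\|_1\le1$, let $Y$ be $Z^t$ plus an independent increment.
The increment is $\chi_b$ with probability $\theta_b$ and $\bm0$ with the remaining probability.
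Then $\EE\psi(Y)$ is affine in $\theta$.
By linear programming, maximize $\|\theta\|_1$ subject to $\EE\psi(Y)\ge\bm0$; the choice $\theta=\bm0$ is feasible.
Independence gives
\[
\Phi_a(Y)=\Phi_a(Z^t)\Bigl(1+\theta_a(1-\theta_a)\frac{(\beta-1)^2}{\beta}\Bigr)\le\kappa\,\Phi_a(Z^t).
\]
Suppose that $\|\theta\|_1<1$ at the optimum.
If $\EE\psi_a(Y)>0$, we could raise $\theta_a$ slightly, since doing so lowers no other coordinate of $\EE\psi(Y)$.
Hence $\EE\psi(Y)=\bm0$, and we return $Y$.

Otherwise $\|Y\|_1=t+1$ always.
Round $\EE\beta^{Y_a}$ and $\EE\beta^{-Y_a}$ up to integer powers $U_a$ and $V_a$ of $\kappa$.
Consider the distributions on the support of $Y$ that satisfy
\[
\EE\psi\ge\bm0,\qquad \EE\beta^{z_a}\le U_a,\qquad \EE\beta^{-z_a}\le V_a\quad\text{for all }a.
\]
They form a nonempty polytope.
Let $Z^{t+1}$ be distributed according to one of its vertices.
It takes at most $3n+1$ values, and $\Phi_a(Z^{t+1})\le\kappa^2\Phi_a(Y)\le\kappa^{3t+3}$.
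The data of this polytope are values of $\psi$ and powers of $\beta$ and $\kappa$ with exponents of absolute value at most $K^3+1$.
The encoding lengths therefore do not accumulate from step to step.

The returned vector satisfies (a).
It also satisfies
\[
\beta^w\Pr(Z_a\le r)\Pr(Z_a\ge r+w)\le\Phi_a(Z)\le\kappa^{3K^2}<32 .
\]
Since $\beta^w\ge2^{L+7}=128/\eta$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Write $G=(1-\gamma)F$.
Coordinate $a$ has a grid $0=\xi_a(0)<\dots<\xi_a(m_a)=1$, initially with $m_a=1$.
Set $\xi_a(r)=0$ for $r<0$ and $\xi_a(r)=1$ for $r>m_a$, and let $\xi(z)=(\xi_a(z_a))_a$.
We perform $nL+1$ rounds.

In each round, apply Lemma~\ref{lem:walk} to $\psi(z)=G(\xi(z))-\xi(z)$, which satisfies its hypotheses because $G$ is monotone and nonnegative.
Put $X=\xi(Z)$ and record the point $\EE X$.
Let $c_a$ be an integer median of $Z_a$, and define the \emph{window}
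\[
W_a=[\xi_a(c_a-w),\ \xi_a(c_a+w)].
\]
Its interior contains at most $2w-1$ grid points, and $\Pr(X_a\notin W_a)\le\eta$ by (b).
If its length $|W_a|$ exceeds $\eta$, let $\delta$ be the largest integer power of two with $\delta\le|W_a|/(4w)$.
Add to the grid every multiple of $\delta$ in $[0,1]$ within distance $|W_a|$ of $W_a$.
This adds at most $25w$ points, each of polynomial length.
At the end, return the recorded point $y$ with the smallest residual $\|G(y)-y\|_1$.
The running time is polynomial.

We first show that $\EE G(X)=\EE X$ in every round.
In each round, $m_a+w\le1+25wnL+w\le K^2/n$.
If $\|Z\|_1=K^2$ always, then $\Pr(Z_a\ge m_a+w)\ge1/n$ for some $a$.
By (b), $\Pr(X_a<1)\le n\eta/4$.
Now $\psi_a(Z)\le-\gamma$ when $X_a=1$, and $\psi_a(Z)\le1$ always.
Hence $\EE\psi_a(Z)\le-\gamma+n\eta/2<0$, contrary to (a).
So the first alternative in (a) holds.

Say that coordinate $a$ is \emph{hit} in a round if $y^\gamma_a\in W_a$ and $|W_a|>\eta$.
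After a hit, any later window $W'_a$ containing $y_a^\gamma$ has length at most $|W_a|/2$.
Otherwise, $W'_a$ would contain an interval that includes $y^\gamma_a$ and has length in $(|W_a|/2,|W_a|]$.
That interval lies within distance $|W_a|$ of $W_a$ and is longer than $2w\delta$.
Its interior would thus contain at least $2w$ grid points, which is impossible.
Each coordinate is therefore hit at most $L$ times, and some round has no hit.

In that round, set $\sigma_a=-1$ if $y^\gamma_a$ lies below $W_a$, and $\sigma_a=1$ otherwise.
The difference $|y_a^\gamma-X_a|-\sigma_a(y_a^\gamma-X_a)$ is at most $2\eta$ when $X_a\in W_a$ and at most $2$ always.
Consequently,
\begin{align*}
\EE\|y^\gamma-X\|_1-4n\eta
&\le\sigma\cdot(y^\gamma-\EE X)\\
&=\sigma\cdot\bigl(G(y^\gamma)-\EE G(X)\bigr)
\le(1-\gamma)\,\EE\|y^\gamma-X\|_1 .
\end{align*}
Thus $\|y^\gamma-\EE X\|_1\le4n\eta/\gamma$.
The residual of any point $y$ lies between $\gamma\|y-y^\gamma\|_1$ and $2\|y-y^\gamma\|_1$.
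The returned point is therefore within $8n\eta/\gamma^2\le\gamma$ of $y^\gamma$.
\end{proof}

\end{document}
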